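\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathrm S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GaL}{\Gamma\mathrm L}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Sharp bounds for normalizers of primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the normalizer in $\Sym_n$ of a primitive permutation group $G$ of degree $n$. We prove that $|N/G|\le(\sqrt n-1)\log\sqrt n$ for $n>3^{64}$, unless $G$ is affine with cyclic point stabilizer. The bound is attained infinitely often and fails for $n=3^{64}$. We also determine $|N/G|$ for every primitive group up to a factor $n^{o(1)}$: the group $N/G$ has a cyclic normal subgroup of explicit order and of index at most $n^{C/\sqrt{\log\log n}}$. This is best possible apart from the value of $C$. Both results strengthen a theorem of Guralnick, Mar\'oti and Pyber, and both apply to Galois groups.
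\end{abstract}
\maketitle

\section{Introduction}

\subsection{Permutation groups}

All groups in this paper are finite, and $\log$ has base $2$. By a theorem of Aschbacher and Guralnick \cite{AG}, an abelian quotient of a primitive group of degree $n$ has order at most $n$. Guralnick, Mar\'oti and Pyber \cite[Theorem 1.1]{GMP} studied arbitrary quotients $A/G$, where $G\trianglelefteq A\le\Sym_n$ and $G$ is primitive. They proved that $|A/G|<n$, with eleven exceptions of degree at most $3^{16}$. For $n\ge2^{14000}$ they obtained $|A/G|<\sqrt n\log n$, provided that $A/G$ is not a section of $\GaL_1(n)$. Later work has considered the analogous question for semiprimitive groups \cite{GM} and the computation of normalizers \cite{RS}, but we know of no improvement of these bounds.

Our first theorem gives the exact form of the second bound, and the exact degree beyond which it holds.

\begin{theorem}\label{main1}
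Let $G\trianglelefteq A\le\Sym_n$ with $G$ primitive and $n>3^{64}$. Unless $G$ is affine with cyclic point stabilizer, we have
\[
|A/G|\le(\sqrt n-1)\log\sqrt n .
\]
Equality is attained whenever $n$ is a power of $4$. For $n=3^{64}$ there is an example with noncyclic point stabilizer and $|A/G|>\sqrt n\log n$.
\end{theorem}

In the excluded case $A\le\mathrm{A\Gamma L}_1(n)$. So our hypothesis is weaker than that of \cite{GMP}, the bound is less than half as large, and $2^{14000}$ is replaced by $3^{64}<2^{102}$. A remark following \cite[Theorem 1.1]{GMP} places the best constant in front of $\sqrt n\log n$ between $\log_98$ and $1$. Theorem \ref{main1} corrects this. The value $\log_98$ seems to come from an estimate in \cite[Section 15]{GMP} corresponding to $Q_8\le\GL_2(3^f)$, a group which is reducible over $\F_3$ when $f>1$.

Our second theorem shows that $|A/G|$ can be as large as a fixed power of $n$ for one reason only. If $G=V{:}H$ is an affine primitive group, then $C_{\GL(V)}(H)$ is the multiplicative group of the field $\End_H(V)$, and we put $z(G)=|C_{\GL(V)}(H):Z(H)|$. For all other primitive groups put $z(G)=1$.

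\begin{theorem}\label{main2}
There is an absolute constant $C$ with the following property. If $G$ is a primitive group of degree $n\ge3$, then $N_{\Sym_n}(G)/G$ has a cyclic normal subgroup of order $z(G)$ and index at most
\[
n^{C/\sqrt{\log\log n}}.
\]
Apart from the value of $C$, this bound on the index of a cyclic normal subgroup is best possible.
\end{theorem}

Hence $|A/G|\le n^{1/d+o(1)}$ if $G$ is affine and $V$ has dimension $d$ over $\End_H(V)$, and $|A/G|\le n^{o(1)}$ if $G$ is not affine. The exponent $1/d$ is attained by $H=\SL_d(q)$ as $q$ grows. In particular, the exponent $1/2$ drops to $1/3+o(1)$ as soon as the affine groups with $d\le2$ are excluded.

The reduction to primitive linear groups follows \cite{GMP}. The main new tool is Theorem \ref{wreath}. It refines \cite[Theorem 2.3 and Lemma 7.2]{GMP} by showing that, in a wreath product, only central chief factors can contribute more than once to the index. We use the classification of finite simple groups, but no machine computations with groups.

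\subsection{Galois groups}

Let $k\le F\le E$ be fields, with $k$ algebraically closed in $E$ and $E\mid F$ separable of degree $n$. Let $L$ be the Galois closure of $E\mid F$, and $k'$ the algebraic closure of $k$ in $L$. The groups $G=\mathrm{Gal}(L\mid k'F)$ and $A=\mathrm{Gal}(L\mid F)$ are transitive of degree $n$, and $A/G\cong\mathrm{Gal}(k'\mid k)$. The extension is geometrically indecomposable when $G$ is primitive; see \cite[Section 1.2]{GMP}. The two theorems above therefore yield the following strengthening of \cite[Theorem 1.10]{GMP}.

\begin{theorem}
Suppose that $E\mid F$ is geometrically indecomposable of degree $n\ge3$. Then $k'$ is a cyclic extension of a Galois extension of $k$ of degree at most $n^{C/\sqrt{\log\log n}}$. If $n>3^{64}$ and $G$ is not affine with cyclic point stabilizer, then $|k':k|\le(\sqrt n-1)\log\sqrt n$.
\end{theorem}

\subsection{Structure of the paper}

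\begin{enumerate}
\item Section \ref{basic} collects the results we quote and proves the wreath product inequality.
\item Section \ref{examples} contains the examples which show that our theorems are sharp.
\item Section \ref{transitive} bounds the index of a transitive group in its normalizer, in a form that is effective for small degrees.
\item Section \ref{primlinear} provides estimates for primitive linear groups.
\item Sections \ref{irreducible} and \ref{primitive} prove Theorem \ref{main1} for affine and non-affine groups respectively.
\item Section \ref{asymptotics} proves Theorem \ref{main2}.
\end{enumerate}

\section{Basic results on central chief factors}\label{basic}

For a group $X$, let $c(X)$ be the product of the orders of the central factors in a chief series, and let $c_r(X)$ be its $r$-part for a prime $r$. Then $c(X)\le c(X/Y)c(Y)$ for $Y\trianglelefteq X$. We write $t_\ell$ for the $\ell$-part of an integer $t$. Let $\tau(t)$ be the maximum of $\log|A:G|$ over all transitive groups $G\trianglelefteq A\le\Sym_t$. For a nonabelian simple group $S$, let $P(S)$ be the least index of a proper subgroup; it is known that $P(S)^2\le|S|$. Put $\omega=\log_932=1.577\ldots$

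The following statements are Lemma 14.1, Theorems 14.2 and 14.3, Theorem 1.7 and part of Lemma 7.7 of \cite{GMP}.

\begin{lemma}\label{quoted}
\begin{enumerate}
\item If $Y$ is a subdirect product of $X_1,\dots,X_t$, then $c(Y)\le\prod c(X_i)$.
\item If $X\le\Sym_t$, then $c(X)\le2^{t-1}$.
\item If $X$ is faithful and completely reducible on a finite vector space $U\ne0$, then $c(X)\le|U|^\omega/2$.
\item For $t\ge2$ we have $\tau(t)\le2t/\sqrt{\log t}+(\log t)^2$.
\item We have $|\Out(S)|\le3\log P(S)$. Also $|\Out(S)|\le\sqrt{P(S)}$, unless $S$ is $\mathrm A_6$, $\mathrm L_2(27)$, $\mathrm L_3(4)$ or $\mathrm L_3(16)$.
\end{enumerate}
\end{lemma}

For the four exceptions, $(|\Out(S)|,P(S))$ is $(4,6)$, $(6,28)$, $(12,21)$, $(24,273)$. Thus $|\Out(S)|\le P(S)$ in all cases.

We use the O'Nan--Scott theorem \cite[Chapter 4]{DM} in the following form. Let $M\cong S^u$ be a nonabelian minimal normal subgroup of a primitive group of degree $n$. Either $M$ is the only minimal normal subgroup and $n\ge P(S)^u$, or there is exactly one other, namely $C_{\Sym_n}(M)\cong M$, and $n=|S|^u$.

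The next lemma is a variant of \cite[Lemmas 7.1 and 7.5]{GMP}, and the proof uses the same ideas.

\begin{lemma}\label{module}
Let $M=W_1\oplus\dots\oplus W_t$ be an $\F_rH$-module whose $t\ge2$ summands are permuted transitively by $H$. A section of $M$ on which $H$ acts trivially has dimension at most $e_r\dim W_1$, where $e_r$ is any of the following numbers:
\begin{enumerate}
\item $t/\ell$, for a prime divisor $\ell$ of $t$;
\item $t/t_\ell$, for a prime $\ell\ne r$;
\item $t\max\{1/4,\,2^{-k}\binom{k}{\lfloor k/2\rfloor}\}$, if $r=2$ and $2^k\mid t$;
\item $t/4$, if $r=2$ and a Sylow $2$-subgroup of $H$ induces an elementary abelian group on none of its orbits on the summands;
\item $4t/\sqrt{\log t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest dimension of a trivial section is subadditive along filtrations, and it cannot decrease on restriction to a subgroup. For a cyclic group $\langle g\rangle$ it is at most $\dim C_M(g)$.

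Let $P$ be a Sylow $\ell$-subgroup of $H$. Its orbits on the summands have lengths divisible by $t_\ell$. If $\ell\mid t$, then on each orbit some element of $P$ has no fixed point, and so has only cycles of length at least $\ell$. This gives (1). If $\ell\ne r$, then $M$ is semisimple for $P$, and counting fixed vectors gives (2).

Let $\ell=r=2$. After filtering $M$, it suffices to consider the permutation module of a transitive $2$-group $T$ of degree $2^i$. If $T$ is elementary abelian, then every submodule is generated by $\binom{i}{\lfloor i/2\rfloor}$ elements \cite[3.2]{KN}, and $2^{-i}\binom{i}{\lfloor i/2\rfloor}$ is nonincreasing in $i$. Otherwise we claim that trivial sections have dimension at most $2^i/4$. Take a subgroup $T_0$ of index $2$ with two orbits. By induction we may assume that it induces elementary abelian, hence regular, groups on both. Then an element $g\in T$ of order $4$ interchanges the two orbits, and $g^2$ has no fixed points. So $g$ has only $4$-cycles. This proves (3) and (4).

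Finally, every submodule of $M$ is generated by at most $4t\dim W_1/\sqrt{\log t}$ elements. This is a theorem of Lucchini, Menegazzo and Morigi \cite{LMM}, with a constant due to Tracey \cite{T}; see \cite[Lemma 7.5]{GMP}.
\end{proof}

If $t$ is not a power of $2$, put $e(t)=t/\ell$, where $\ell$ is the largest prime divisor of $t$. Thus $e(t)\le t/3$. For powers of $2$ put
\[
e(1)=e(2)=1,\quad e(4)=2,\quad e(8)=3,\quad e(16)=6,\quad e(t)=5t/16\quad(t\ge32).
\]
We may take $e_r=e(t)$ for all $r$. If $t$ is a power of $2$ and $r$ is odd, we may take $e_r=1$.

\begin{theorem}\label{wreath}
Let $H\trianglelefteq A\le X\wr\Sym_t$, where $t\ge2$ and $H$ is transitive on the coordinates. Put $K=A\cap X^t$ and $L=H\cap K$. Let $K_1$, $L_1$, $H_1$, $A_1$ be the projections to the first coordinate of $K$, of $L$, and of the stabilizers of that coordinate in $H$ and $A$. Then $K_1$, $L_1$ and $H_1$ are normal in $A_1$, we have $[K_1,H_1]\le L_1$, and
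\[
|A:H|\le2^{\tau(t)}\,|K_1:L_1|\prod_rc_r(L_1)^{e_r},
\]
with the $e_r$ as in Lemma \ref{module}. In particular, $|A:H|\le2^{\tau(t)}|K_1:L_1|\,c(L_1)^{e(t)}$.
\end{theorem}

\begin{proof}
Normality is clear, and $[K,H]\le L$ gives $[K_1,H_1]\le L_1$. Since $|A:HK|\le2^{\tau(t)}$, it remains to bound $|K:L|$.

Let $L_i$ be the $i$th projection of $L$, and put $M=K\cap\prod L_i$. Suppose that $y\in K$ has first coordinate in $L_1$. The same is true of every $H$-conjugate of $y$, because these conjugates lie in $yL$. By transitivity $y\in M$. Hence $|K:M|=|K_1:L_1|$.

Take a series of $L_1$ whose factors are chief factors of $A_1$, and transport it to the other coordinates using $A$. This gives an $A$-invariant series of $\prod L_i$. In a factor $Y=Y_1\times\dots\times Y_t$ of this series, let $U\ge U'$ be the subgroups induced by $M$ and $L$. Then $|M:L|$ is the product of the indices $|U:U'|$, and $H$ acts trivially on each $U/U'$.

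Suppose that $L_1$ does not centralize $Y_1$. Then no chief factor of $L_1$ in $Y_1$ is central. This is clear if $Y_1$ is nonabelian, and follows from Clifford's theorem otherwise. Regard $U$ as a group with operator group $L$. Intersecting it with the subgroups $Y_1\times\dots\times Y_i$ shows that its composition factors are chief factors of the $L_i$ lying in the $Y_i$. So $L$ acts trivially on none of them, and $U=U'$ by the Jordan--H\"older theorem.

If $L_1$ centralizes $Y_1$, then $Y_1$ is an elementary abelian $r$-group, and Lemma \ref{module} gives $|U:U'|\le|Y_1|^{e_r}$. The product of the orders of these factors $Y_1$ is $c(L_1)$.
\end{proof}

\section{Some examples}\label{examples}

If $G=V{:}H$ is an affine primitive group of degree $n$, then $N_{\Sym_n}(G)/G\cong N_{\GL(V)}(H)/H$. Here and below $\GL(V)$ is taken over the prime field. The following examples prove the sharpness assertions in Theorems \ref{main1} and \ref{main2}.

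\begin{example}
Let $q=2^f\ge4$, let $V=\F_q^2$ and let $H=\SL_2(q)$. The normalizer of $H$ is $\GaL_2(q)$, in which $H$ has index $(q-1)f=(\sqrt n-1)\log\sqrt n$.
\end{example}

\begin{example}
Let $H=2^{1+12}_+\le\GL_{64}(3)$, as in \cite[Example 3.3]{GMP}. Its normalizer modulo $H$ is $\mathrm O^+_{12}(2)$, of order greater than $2^{66}$. Here $n=3^{64}$ and $\sqrt n\log n<2^{58}$.
\end{example}

\begin{example}
This construction combines \cite[Example 3.2]{GMP} with the modules used in \cite{KN}. Let $T=C_2^k$ act regularly on $t=2^k$ points, let $J$ be the augmentation ideal of $\F_2T$, and put $i=\lfloor k/2\rfloor$. The quotient of $\Sym_5\wr T$ by $\mathrm A_5^t$ is $\F_2T\rtimes T$. Let $A$ and $G$ be the preimages of $J^i\rtimes T$ and $J^{i+1}\rtimes T$. Then $G\trianglelefteq A$, and $G$ is primitive in the product action of degree $n=5^t$. The group $A/G$ is elementary abelian of rank $\binom ki\ge t/(2\sqrt k)$. Hence, for large $k$, its cyclic subgroups have index at least $n^{C'/\sqrt{\log\log n}}$, where $C'>0$ is an absolute constant.
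\end{example}

\section{Normalizers of transitive groups}\label{transitive}

The bound in Lemma \ref{quoted}(4) is too weak for the small degrees that we will meet. Define $\beta(t)$ by the following table.
\[
\begin{array}{c|cccccccc}
t&2&3&4&6&8&16&2^k\ (k\ge5)&\text{otherwise}\\\hline
\beta(t)&-2/3&0&1.26&1&4.73&8.97&13&6
\end{array}
\]

\begin{theorem}\label{tau}
For every $t\ge2$ we have $\tau(t)\le t/3+\beta(t)$.
\end{theorem}

\begin{proof}
Let $X$ be a primitive group of degree $m$ with a nonabelian minimal normal subgroup $M\cong S^j$. By the O'Nan--Scott theorem, $5^j\le m$ and $|X:M|\le m^2j!$. If $m\le24$, then $X$ is almost simple. Therefore
\begin{equation}\label{nonaffine}
|X:M|\le m\quad(m\le24),\qquad |X:M|\le2^{m/3+2}\quad(m\ge25).
\end{equation}

Now let $G\trianglelefteq A\le\Sym_t$ be transitive groups. We use induction on $t$. If $A$ is primitive and not affine, then \eqref{nonaffine} suffices. If $A$ is affine of degree $t=r^a$, then $|A:G|\le|\GL_a(r)|$. For $t=2,3,4,8,16,32,64$, the number $\log|\GL_a(r)|-t/3$ is at most $-2/3$, $0$, $1.26$, $4.73$, $8.97$, $12.6$, $12.9$ respectively. For all other $t$ it is less than $5$.

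So let $A$ have $u>1$ minimal blocks of size $m>1$. Write $e=e(u)$ and apply Theorem \ref{wreath}. The group $A_1$ is primitive of degree $m$.

If $m=2$, then $\log|A:G|\le\tau(u)+e$. This suffices, since $e-u/3\le\beta(2u)-\beta(u)$ for all $u\ge2$.

Let $m=3$. Then $|K_1:L_1|c(L_1)\le6$, $c(L_1)\le3$ and $c_2(L_1)\le2$. If $u$ is not a power of $2$, then
\[
\log|A:G|-t/3\le\beta(u)+1+e\log3-2u/3 .
\]
This is less than $2$ for $u=3,6$ and at most $6$ for the other values of $u$. If $u$ is a power of $2$, then
\[
\log|A:G|-t/3\le\beta(u)+e+\log3-2u/3 .
\]
This is at most $0.6$, $2.2$, $4$, $5.9$ for $u=2,4,8,16$, and at most $3.3$ for $u\ge32$.

Let $m\ge4$. Put $b(4)=2$, $b(8)=5.1$, $b(9)=2.8$, $b(16)=b(32)=7.7$, and $b(m)=1$ otherwise. We claim that
\begin{equation}\label{twobounds}
\log c(L_1)\le\tfrac23(m-1),\qquad \log\bigl(|K_1:L_1|c(L_1)\bigr)\le\tfrac23m+b(m).
\end{equation}
Suppose that $A_1$ is not affine. If $L_1\ne1$, then $L_1$ contains a minimal normal subgroup of $A_1$, and \eqref{nonaffine} applies. If $L_1=1$, then $K_1$ centralizes a transitive group, so $|K_1|\le m$.

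Suppose that $A_1$ is affine of degree $m=r^a$. The second inequality in \eqref{twobounds} follows from $|K_1|\le|\mathrm{AGL}_a(r)|$. If $L_1$ lies in the socle, then $c(L_1)\le m$. Otherwise, by Clifford's theorem, a point stabilizer of $L_1$ acts completely reducibly on the socle and fixes no nonzero vector. Then $c(L_1)\le\lfloor m^\omega/2\rfloor$ by Lemma \ref{quoted}(3). In both cases the first inequality follows.

By \eqref{twobounds}, with $b=b(m)$, we have
\[
\log|A:G|-t/3\le\beta(u)+\delta,\qquad\text{where}\quad\delta=b+\tfrac23-\tfrac13(m-1)(u-2e).
\]
For $u=2,3,4,6,8$, the number $\beta(u)+\delta$ is at most
\[
b,\qquad b+1-\tfrac m3,\qquad b+1.93,\qquad b+2.34-\tfrac{2m}3,\qquad b+6.07-\tfrac{2m}3
\]
respectively, and each of these is at most $\beta(mu)$. For all other $u$ we have $u-2e\ge3$, and so $\delta\le0$. This finishes the proof unless $u\ge16$ is a power of $2$ and $m$ is not. In that case $\delta<-3$ if $u=16$, and $\delta<-7$ if $u\ge32$, as required.
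\end{proof}

\section{Primitive linear groups}\label{primlinear}

Let $W$ be a vector space over $\F_p$ of order $w=2^\lambda$. Let $X\le\GL(W)$ be primitive, and let $H_1$ be an irreducible normal subgroup of $X$. Choose a subfield $F$ of $\End(W)$ which is maximal subject to containing $\End_{H_1}(W)$ and being normalized by $X$. Put
\[
|F|=q=p^s,\quad m=\dim_FW,\quad\mu=\log m,\quad Z=F^\times,\quad B=XZ\cap\GL_F(W).
\]
Then $|XZ:B|\le s$. We note that $s(q-1)\le q^{3/2}$.

We recall the standard structure of $B$; compare \cite[proof of Theorem 9.1]{GMP} and \cite[Lemma 1.7]{LMM2}. A normal subgroup of $XZ$ between $Z$ and $B$ is homogeneous on $W$. By the choice of $F$, the centre of its enveloping algebra is $F$. So its constituents are absolutely irreducible over $F$, and it is abelian only if it equals $Z$.

Let $R$ be the Fitting subgroup of $B$. Then $R/Z$ is a direct sum of symplectic spaces $U_r$ of order $r^{2a_r}$, for certain primes $r\mid q-1$. Each $U_r$ is completely reducible under $X$, since every invariant subspace is nondegenerate. Put $x=\prod r^{a_r}$.

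Let $E$ be the product of the components $E_1,\dots,E_j$ of $B$. An irreducible $FE$-submodule of $W$ is a tensor product of absolutely irreducible $FE_i$-modules, of dimensions $y_i\ge2$. Put $y=\prod y_i$. Then $xy\mid m$. The group $B/RE$ embeds in $\prod\mathrm{Sp}_{2a_r}(r)\times\Out(E)$. If $q=3$, then $B$ also preserves the squaring map on $U_2$, so the symplectic group can be replaced by $\mathrm O^\pm_{2a_2}(2)$.

Note that $E\le B'\le X$. A component which is not in $H_1$ centralizes $H_1$, and the centralizer of $H_1$ is cyclic. Hence $E\le H_1$. Define
\[
\psi=\log|B:RE|,\qquad\nu=s(q-1)x^2|B:RE|,\qquad\kappa=\log(\nu/w).
\]
Then $|X|/|E/Z(E)|\le\nu$. Suppose that $L_1\le K_1$ are normal in $X$ and $[K_1,H_1]\le L_1$. The chief factors of $X$ in $E/Z(E)$ are nonabelian and are not centralized by $H_1$. So they neither occur in $K_1/L_1$ nor contribute to $c(L_1)$, and we get
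\begin{equation}\label{nu}
|K_1:L_1|\,c(L_1)\le|X|/|E/Z(E)|\le\nu .
\end{equation}

\begin{lemma}\label{out}
The stabilizer in $\Out(E_i)$ of the $y_i$-dimensional module has order at most $y_i^2$. If $y_i=2$, then $B$ induces at most $|Z(E_i)|=(2,p-1)$ outer automorphisms of $E_i$.
\end{lemma}

\begin{proof}
The second statement follows from Dickson's list of the subgroups of $\mathrm{PGL}_2(q)$. For the first, let $S=E_i/Z(E_i)$. We may assume that $|\Out(S)|>4$, so $S$ is of Lie type. If its characteristic is not $p$, then $|\Out(S)|\le y_i^2$ by \cite[Tables 5.1.A, 5.1.B and 5.3.A]{KL}.

Let $S$ be of Lie type over $\F_{p^f}$. By Steinberg's theorem \cite[Section 5.4]{KL}, the module is uniquely a tensor product of Frobenius twists of $f$ restricted modules. Suppose that $k$ of them are nontrivial. Then $y_i\ge y_0^k$, where $y_0$ is the least dimension of a nontrivial module for the algebraic group. The field automorphism $\varphi$ induced by the $p$th power map shifts the $k$ nontrivial positions cyclically modulo $f$. So the stabilizer of the module in $\langle\varphi\rangle$ has index at least $f/k$, and its stabilizer in $\Out(S)$ has order at most $k|\Out(S)|/f$. The same tables give $|\Out(S)|/f\le y_0^2$, and $ky_0^2\le y_0^{2k}$.
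\end{proof}

Thus the image of $B$ in $\Out(E)$ is an extension of a group of order at most $y^2$ by a subgroup of $\Sym_j$. Put $\theta(m)=\mu+2\mu^2/\log3$.

\begin{lemma}\label{psi}
\begin{enumerate}
\item We have $\psi\le2\mu^2+\mu$.
\item If $q$ is even, or if $m<128$ is not a power of $2$, then $\psi\le\theta(m)$.
\item If $q=3$ and $m\ge4$ is a power of $2$, then $\psi\le2\mu^2-\mu+1.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\mathrm{Sp}_{2a}(r)|\le r^{2a^2+a}$, which is at most $2^{\theta(r^a)}$ for odd $r$. Also $y^2j!\le2^{\theta(y)}$, because $j\le\log y$. Moreover $\theta(m_1)+\theta(m_2)\le\theta(m_1m_2)$. So, with $v=\mu-a_2$,
\[
\psi\le f(v):=2(\mu-v)^2+2v^2/\log3+\mu .
\]
The function $f$ is convex, and $f(\mu)=\theta(m)\le f(0)$. This gives (1). If $q$ is even, then $v=\mu$. If $m$ is not a power of $2$, then $v\ge\log3$, and $f(\log3)\le f(\mu)$ for $3\le m<128$. This gives (2). In (3), either $v=0$ and we use $|\mathrm O^\pm_{2\mu}(2)|\le2^{2\mu^2-\mu+1}$, or $\psi\le\max\{f(1),f(\mu)\}$.
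\end{proof}

\begin{lemma}\label{kappa}
If $m=1$, then $\nu=s(w-1)$. If $q=2$, then $\nu\le w$, and $\nu<\sqrt w$ for $m\ge102$. If $q\ge3$ and $m\ge2$, then $\kappa$ is bounded as follows, except that for $w=3^{16}$ we only assert that $\kappa\le12.8$.
\[
\begin{array}{c|cccccc}
m&2&3&4,5&6,7&8\le m\le32&m\ge33\\\hline
\kappa\le&2.5&4.6&6.9&8.3&10.5&0
\end{array}
\]
Moreover, $\kappa\le5$ if $m\ge2$ and $w>3^{32}$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. If $q=2$, then $x=1$ and every $y_i\ge3$. So $\nu\le m^2j!$ with $3^j\le m$, and $\nu=1$ if $m\le3$. The assertions for $q=2$ follow. If $m=2$, then $\nu=s(q-1)$ for even $q$, and $\nu\le24s(q-1)$ for odd $q$.

For $q\ge3$ and $m\ge3$ we use
\[
\kappa\le\log\bigl(s(q-1)/q^m\bigr)+2\mu+\psi .
\]
For fixed $m$, the first term is largest at $q=3$ or $q=4$. Among even $q$ it is largest at $4$, and among odd $q\ge5$ it is largest at $5$. So it suffices to insert the bounds of Lemma \ref{psi} for $q=3,4,5$. The largest values that result are
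\[
\begin{array}{c|ccccccccc}
m&3&4&5&6&7&8&9\text{--}15&16&17\text{--}32\\\hline
&4.52&6.72&6.85&7.68&8.28&10.43&9.05&12.75&7.5
\end{array}
\]
For $m=16$ and $q>3$ the values are less than $9$, and for $m\ge33$ they are negative.

For the last statement we may assume that $4\le m\le32$. If $m=32$, then $q\ge4$ and the above values are negative. Otherwise use $\kappa\le2\mu+\psi-\lambda(1-3/(2m))$ and $\lambda>50.7$. Here $2\mu+\psi$ is at most $18.4$ for $m\le7$, and at most $45.9$ for $m\le31$.
\end{proof}

\begin{lemma}\label{central}
Let $L_1\trianglelefteq X$.
\begin{enumerate}
\item If $m=1$, then $c(L_1)\le w-1$, unless $w=p^2$ and $p+1$ is a power of $2$.
\item If $m\ge2$, then $c(L_1)\le w$.
\item If $q\ge3$, $3\le m\le32$ and $w>3^{16}$, then $c(L_1)\le16\sqrt w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $L_1\not\le Z$. If $p^s-1$ has a primitive prime divisor $r$, then $r>s$, and no chief factor of $L_1$ of order $r$ in $Z$ is central. So $c(L_1)\le s(w-1)/r$. By Zsigmondy's theorem only $w=64$ remains, and there $c(L_1)\le6\cdot9$.

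(2) If $q=2$, or if $q$ is even and $m=2$, then $c(L_1)\le\nu\le w$. In the other cases put $L_0=(L_1\cap B)Z$, so that $c(L_1)\le s(q-1)c(L_0/Z)$.

The group $L_0$ is completely reducible on each $U_r$. Its central chief factors in $U_r$, together with those of the group it induces on $U_r$, contribute at most
\[
|C_{U_r}(L_0)|\max\{1,|[U_r,L_0]|^\omega/2\}\le|U_r|^\omega/2
\]
by Lemma \ref{quoted}(3). The group $E/Z(E)$ contributes nothing. If $E\ne1$, the image of $L_0$ in $\Out(E)$ contributes at most $y^22^{j-1}\le y^{2\omega}/2$, by Lemma \ref{quoted}(2). So Lemma \ref{quoted}(1) gives
\begin{equation}\label{cbound}
c(L_0/Z)\le m^{2\omega}/2 .
\end{equation}
This is less than $5$ for $m=2$ and less than $40$ for $m=4$. For $m=3$ we have the better bound $9$. Indeed, this follows from Lemma \ref{out} if $x=1$. If $x=3$, note that a nontrivial completely reducible subgroup of $\SL_2(3)$ has no nonzero fixed vector and has $c\le8$. Now (2) follows for $m\le4$, and for larger $m$ because $(1+1/m)^{2\omega}<3$.

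(3) By \eqref{cbound}, we have $\log c(L_1)\le3\lambda/(2m)+4+2\omega\log(m/3)$. It remains to observe that $\lambda/2>12.6$, and that $2\omega\log(m/3)\le12.6(1-3/m)$ for $3\le m\le32$.
\end{proof}

\section{Normalizers of irreducible linear groups}\label{irreducible}

Let $V$ be a vector space of order $n$ over $\F_p$, let $H\le\GL(V)$ be irreducible, and put $N=N_{\GL(V)}(H)$. Choose an $N$-invariant decomposition $V=V_1\oplus\dots\oplus V_t$ with $t\ge1$ maximal. The group $H$ permutes the summands transitively. The stabilizers of $W=V_1$ in $N$ and $H$ induce on $W$ a primitive group $X$ and an irreducible normal subgroup $H_1$ of $X$. We use the notation of Section \ref{primlinear}, so $n=w^t$.

If $t\ge2$, then $w\ge3$, since a group of permutation matrices is reducible. In this case $N\le X\wr\Sym_t$, and Theorem \ref{wreath} and \eqref{nu} give
\begin{equation}\label{key}
|N:H|\le2^{\tau(t)}\nu\prod_rc_r(L_1)^{e_r-1}\le2^{\tau(t)}\,\nu\,c(L_1)^{e(t)-1}.
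\end{equation}

\begin{theorem}\label{linear}
If $H$ is not cyclic and $n>3^{64}$, then $|N:H|\le(\sqrt n-1)\log\sqrt n$.
\end{theorem}

\begin{proof}
We have $t\lambda=\log n>101.43$. So it is sufficient, whenever convenient, to prove
\begin{equation}\label{goal}
\log|N:H|\le t\lambda/2+5.66 .
\end{equation}

\smallskip\noindent\emph{Case 1: $t=1$.}
Let $m=1$, and put $D=N\cap Z$. As $H$ is not cyclic, some $h\in H$ induces a field automorphism of order $i\ge2$. Then $|N:HD|\le s/i$, and
\[
|D:D\cap H|\le|D:[D,h]|=|C_D(h)|\le n^{1/i}-1 .
\]
The result follows, since $s\le\log n$.

Let $m\ge2$. The field $\End_H(V)$ has degree at most $s$ over $\F_p$, so the $\F_p$-span of $H$ has dimension at least $sm^2$. The span of $E$ has dimension at most $sy^2$. Hence $|H:E|\ge x^2$, and
\begin{equation}\label{prim}
|N:H|\le s(q-1)|B:RE|/|Z(E)| .
\end{equation}
If $m=2$ and $x=1$, this is at most $s(q-1)$ by Lemma \ref{out}. If $m=x=2$, then $|N|\le24s(q-1)$, while $|H|\ge\dim_{\F_p}V=2s$. So $|N:H|\le12(q-1)$. In both cases $|N:H|\le(q-1)\log q$, as required.

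Let $m\ge3$. If $q=2$, then $|N:H|\le\nu<\sqrt n$ by Lemma \ref{kappa}. Let $q\ge3$. By \eqref{prim} and $s\le\log q$, it suffices to have
\begin{equation}\label{psigoal}
\psi\le\Bigl(\frac12-\frac1m\Bigr)\log n+\log\frac m2=\Bigl(\frac m2-1\Bigr)\log q+\log\frac m2 .
\end{equation}
We apply Lemma \ref{psi}. For $3\le m\le7$, $8\le m\le31$ and $33\le m\le63$, the left side is at most $13$, $36$ and $51.1$ respectively, and the right side is at least $16$, $40$ and $51.6$. If $m=32$, then $q\ge11$ and $\psi\le55$, so \eqref{psigoal} holds.

If $m=64$, then $q\ge4$, and \eqref{psigoal} holds unless $q=5$. For $q=5$, \eqref{prim} gives $|N:H|\le2^{80}$, whereas the required bound exceeds $2^{80.5}$.

For $65\le m<128$ use $\psi\le\theta(m)$, and for $m\ge128$ use $\psi\le2\mu^2+\mu$. At $m=65$ and $m=128$ these bounds are at most $51.8$ and $105$, while the right side of \eqref{psigoal} is at least $54.9$ and $105.8$. The right side grows faster in both ranges.

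\smallskip\noindent\emph{Case 2: $t=2$ or $t=4$.}
If $t=2$, then $w>3^{32}$ and $|N:H|\le\nu$ by \eqref{key}. By Lemma \ref{kappa}, $\nu$ is at most $s(w-1)$ or $32w$. So $\nu\le(w-1)\log w$, as required.

Let $t=4$. Then $w>3^{16}$ and $|N:H|\le6\nu c_2(L_1)$. If $m=1$, we need $3sc_2(L_1)\le(w+1)\log w$. This is clear for $s=1$. For $s\ge2$ we have
\[
c_2(L_1)\le s(p^s-1)_2\le s^2(p+1)\le2s^2\sqrt w ,
\]
and it suffices to note that $6(\log w)^2\le\sqrt w$.

If $m\ge2$, then \eqref{goal} follows from $\kappa+\log c(L_1)\le\lambda+3$. By Lemma \ref{central}(2), this holds when $\kappa\le2.5$. Otherwise $q\ge3$, $3\le m\le32$ and $\kappa\le10.5$, and it follows from Lemma \ref{central}(3), since $\lambda>25$.

\smallskip\noindent\emph{Case 3: $t\notin\{1,2,4\}$, and we do not have both $w=9$ and $L_1=\GaL_1(9)$.}
Write $e=e(t)$. Suppose first that $w\le5$. Then $m=1$, $t\ge44$, $\nu\le2(w-1)$ and $c(L_1)\le w-1$. So $\log|N:H|\le\tau(t)+1+e\log(w-1)$. By Theorem \ref{tau}, this is at most $t\lambda/2-t/8+7$ if $t$ is not a power of $2$. It is at most $t\lambda/2-0.14t+14$ if $t\ge64$ is a power of $2$. Both bounds give \eqref{goal}.

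Now let $w\ge7$, and suppose that $\log(\nu c(L_1)^{e-1})\le e\lambda+k$. By \eqref{key} and Theorem \ref{tau}, inequality \eqref{goal} holds under the following conditions.
\begin{align*}
\text{(a)}\quad&k\le t(\lambda-2)/6-0.34&&\text{if $t$ is not a power of $2$;}\\
\text{(b)}\quad&k\le\lambda-1.74&&\text{if $t=8$, in which case $\lambda>12.67$;}\\
\text{(c)}\quad&k\le2\lambda-8.65&&\text{if $t=16$, in which case $w>81$;}\\
\text{(d)}\quad&k\le t(3\lambda/16-1/3)-7.34&&\text{if $t\ge32$ is a power of $2$.}
\end{align*}
The right side of (a) is at least $\max\{16.5-33.9/\lambda,\ \lambda/2-1.34\}$. The right side of (d) is at least $6\lambda-18.01$ if $t=32$, in which case $w\ge11$. It is at least $12\lambda-28.7$ if $t\ge64$.

If $c(L_1)\le w$, we may take $k=\kappa$. For $m=1$ we have $\kappa\le\log\lambda$, and for $q=2$ we have $\kappa\le0$. Both bounds satisfy (a)--(d).

For $q\ge3$ and $m\ge2$ we use the table in Lemma \ref{kappa} and $\lambda\ge m\log3$. The right sides of (a) and (d) exceed $5$, $9$ and $11$ for $m=2$, $m=3$ and $m\ge4$ respectively. The right side of (b) exceeds $10.9$. The right side of (c) exceeds $5$ for $m\le3$, $7$ for $m=4,5$, $10$ for $m=6,7$, and $16$ for $m\ge8$. For $w=3^{16}$ all four right sides exceed $15$. So (a)--(d) hold.

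If $c(L_1)>w$, then Lemma \ref{central} and the hypothesis of this case give $m=1$ and $w=p^2$, where $p\ge7$ and $p+1$ is a power of $2$. Then $c(L_1)\le\nu<2w$, so we may take $k=e$. This satisfies (a)--(d), since $\lambda>5.6$, and since $w\ge961$ in (c).

\smallskip\noindent\emph{Case 4: $w=9$ and $L_1=\GaL_1(9)$.}
Here $m=1$, $t\ge33$, and $X=K_1=L_1$ has order $16$. So $\log|N:H|\le\tau(t)+4e_2$, while $\log\sqrt n=t\log3>1.5849t$.

If $t$ is divisible by $9$ or by a prime at least $5$, take $e_2=t/5$. If $t=2^k\ge128$, take $e_2=35t/128$. In both cases Theorem \ref{tau} gives \eqref{goal}. If $t=3\cdot2^k\ge96$, take $e_2=5t/16$. Then $\log|N:H|\le19t/12+6$, which suffices because $\log\log\sqrt n>7$. Only $t=48$ and $t=64$ remain.

The group $X$ acts on the four $1$-dimensional $\F_3$-subspaces of $W$ as $D_8$, with kernel $\{\pm1\}$. It preserves a partition of these subspaces into two pairs. Let $\Omega$ be the set of the $2t$ pairs obtained in this way from all the $V_i$. The group $H$ is transitive on $\Omega$.

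The kernels of the actions on pairs and on subspaces divide $X^t$ into three layers. These are permutation modules over $\F_2$, of degrees $t$, $2t$ and $t$. With $K$ and $L$ as in Theorem \ref{wreath}, we get $\log|K:L|=f_1+f_2+f_3$, where $f_i$ is the dimension of a trivial section of the $i$th layer. By Lemma \ref{module},
\[
(f_1,f_2,f_3)\le(16,30,16)\quad(t=48),\qquad(f_1,f_2,f_3)\le(20,35,20)\quad(t=64).
\]
We improve one of these bounds. Let $U\ge U'$ be the images of $K$ and $L$ in the top layer $\F_2^t$, so that $f_1=\dim U/U'$.

Suppose that $\dim U'\ge4$. Let $P$ be a Sylow $2$-subgroup of $H$; it contains $L$. An orbit of $P$ on $\Omega$ has length at least $(2t)_2$, so it consists of both pairs from each of at least $t/3$ summands. If $P$ induced a regular group on this orbit, then the corresponding coordinate functions would agree on $U'$. Agreement on $U'$ is an $H$-invariant equivalence relation on the coordinates. It would have at most three classes, contrary to $\dim U'\ge4$. So Lemma \ref{module}(4) gives $f_2\le t/2$.

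Suppose that $\dim U'\le3$. There are $i\le\lfloor\log t\rfloor$ elements $h_1,\dots,h_i$ of $H$ generating a group which is transitive on the summands (compare \cite{NV}). Indeed, if a subgroup is intransitive, then a random element of $H$ stabilizes on average at most one of its orbits, and the identity stabilizes at least two. So some element stabilizes none, and adjoining it at least halves the number of orbits. Now the map $u\mapsto(u+u^{h_1},\dots,u+u^{h_i})$ sends $U$ to $(U')^i$, and its kernel consists of constant vectors. Hence $f_1\le1+3(i-1)$. This is at most $13$ for $t=48$, and at most $16$ for $t=64$.

In either case $\log|K:L|\le59$ for $t=48$, and $\log|K:L|\le72$ for $t=64$. By Theorem \ref{tau}, $\log|N:H|$ is at most $81$ and $106.4$ respectively. The right side of \eqref{goal} exceeds $81.7$ and $107$ in these two cases.
\end{proof}

\section{Normalizers of primitive groups}\label{primitive}

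In this section we finish the proof of Theorem \ref{main1}. By Theorem \ref{linear} and Section \ref{examples}, we may assume that $G$ has a nonabelian minimal normal subgroup $M\cong S^u$.

If $M$ is the only minimal normal subgroup of $G$, then $C_A(M)$ meets $G$ trivially and so centralizes $G$. The centralizer of a nonabelian primitive group is trivial, so $A/M$ embeds in $\Out(S)\wr\Sym_u$. Otherwise $N_A(M)$ has index at most $2$ in $A$, and its quotient by the socle of $G$ embeds in $\Out(S)\wr\Sym_u$. In both cases $G$ is transitive on the simple factors of $M$. Theorem \ref{wreath} gives
\begin{equation}\label{socle}
|A:G|\le\iota\cdot2^{\tau(u)}|\Out(S)|^{e(u)},\qquad\text{where }\iota\in\{1,2\}\text{ and }n\ge P(S)^{\iota u}.
\end{equation}
This is also valid for $u=1$. So far we have not used the lower bound on $n$.

Let $n>3^{64}$. If $u\le4$, then $|A:G|\le12(3\log n)^2<\sqrt n$. If $u\ge5$, then $e(u)\le3u/8$. By Lemma \ref{quoted}(5) and the values listed after it,
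\[
\tfrac13+\tfrac38\log|\Out(S)|\le0.42\log P(S).
\]
So Theorem \ref{tau} shows that $\log|A:G|$ is at most $0.42\log n+13$ if $\iota=1$, and at most $0.21\log n+14$ if $\iota=2$. Both numbers are less than $\frac12\log n+5.66$. This proves Theorem \ref{main1}.

\section{Asymptotics}\label{asymptotics}

We now prove Theorem \ref{main2}; its sharpness was shown in Section \ref{examples}. Put $\Lambda=\log n$. We may assume that $n$ is large, and we must show that the logarithm of the relevant index is $O(\Lambda/\sqrt{\log\Lambda})$. All implied constants are absolute.

Suppose that $G$ is not affine, and put $A=N_{\Sym_n}(G)$. If $u<\Lambda^{1/3}$, then \eqref{socle} and Lemma \ref{quoted}(5) give $\log|A:G|=O(\Lambda^{1/3}\log\Lambda)$. If $u\ge\Lambda^{1/3}$, we replace $e(u)$ in \eqref{socle} by $4u/\sqrt{\log u}$, as Lemma \ref{module}(5) allows. Since $|\Out(S)|\le n^{1/u}$ and $u\le\Lambda$, Lemma \ref{quoted}(4) gives $\log|A:G|=O(\Lambda/\sqrt{\log\Lambda})$.

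Now let $G=V{:}H$, and use the notation introduced at the beginning of Section \ref{irreducible}. The group $Z_0=C_{\GL(V)}(H)$ is cyclic and normal in $N$, and $|HZ_0/H|=z(G)$. We must bound $|N:HZ_0|$.

Let $t\ge\Lambda^{1/3}$. By Lemma \ref{kappa}, both $\log\nu$ and $\log c(L_1)$ are $O(\lambda)$. So \eqref{key}, with $e_r=4t/\sqrt{\log t}$, and Lemma \ref{quoted}(4) give
\[
\log|N:H|=O\bigl(t\lambda/\sqrt{\log t}\bigr)=O\bigl(\Lambda/\sqrt{\log\Lambda}\bigr).
\]

Let $t<\Lambda^{1/3}$. Transport the field $F$ to fields $F_i$ acting on the summands $V_i$, and put $D=N\cap\prod F_i^\times$. Then $D\trianglelefteq N$, and $N/D$ embeds in $(XZ/Z)\wr\Sym_t$. The argument for \eqref{nu}, applied to $XZ/Z$, gives the bound $\nu/(q-1)$ in place of $\nu$. So Theorem \ref{wreath} yields
\[
|N:HD|\le t!\,\bigl(\nu/(q-1)\bigr)^t .
\]
For $t=1$ this holds because $E\le H$. As $s,m\le\Lambda$, Lemma \ref{psi}(1) shows that $\log|N:HD|=O(t(\log\Lambda)^2)$.

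Let $T$ be the group of automorphisms of $D$ induced by $H$. It acts by permuting the coordinates and applying field automorphisms, so $|T|\le s^tt!$. For $g\in D$, the element $\prod_{\sigma\in T}g^\sigma$ lies in $C_D(H)\le Z_0$. It is congruent to $g^{|T|}$ modulo $[D,H]\le H$. Hence $D/(D\cap HZ_0)$ has exponent dividing $|T|$. This abelian group is generated by $t$ elements, so its order is at most $|T|^t\le(st)^{t^2}$. Altogether
\[
\log|N:HZ_0|=O\bigl(t(\log\Lambda)^2+t^2\log\Lambda\bigr)=O\bigl(\Lambda^{2/3}\log\Lambda\bigr),
\]
and Theorem \ref{main2} follows.

\end{document}
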